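\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathscr Z}
\newcommand{\hZ}{\widehat{\mathscr Z}}
\newcommand{\tZ}{\widetilde{\mathscr Z}}
\newcommand{\Q}{\mathscr Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
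\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bS}{\mathbb S}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\add}{add}

\title[Components of the anti-commuting variety]{Singularities of the components of the anti-commuting variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The irreducible components $\Z_{p,m,r}$ of the variety of anti-commuting pairs of complex $n\times n$ matrices are indexed by the solutions of $2p+m+r=n$. We describe the normalization of every component explicitly and prove that it is Cohen--Macaulay. This yields a criterion for a given pair to lie on a given component. We then show that $\Z_{p,m,r}$ is normal if and only if it is Cohen--Macaulay, and that this happens exactly when $p=0$ or $m,r\le 1$.
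\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Commuting and anti-commuting varieties}

We work over $\C$. The irreducibility of the commuting variety is classical \cite{MT55,Ge61}, but its singularities were understood much later. Ginzburg \cite{Gi12} proved that its normalization is Cohen--Macaulay. Recently Sempliner and Yang \cite{SY26} proved that the commuting scheme is itself normal and Cohen--Macaulay.

Put $V=\C^n$, $G=GL(V)$ and $\g=\End(V)$. Chen and Wang \cite{CW20} studied the anti-commuting variety
\[
\Z_n=\{(A,B)\in\g\times\g\mid AB+BA=0\}.
\]
Let $p,m,r\ge0$ satisfy $2p+m+r=n$. Denote by $\Z^\circ_{p,m,r}\subset\Z_n$ the set of pairs in which $A$ is diagonalizable with eigenvalues $\pm c_1,\dots,\pm c_p,a_1,\dots,a_m$ and $r$ zeros, the numbers $c_i^2,a_j^2$ being distinct and nonzero. The main theorem of \cite{CW20} says that the closures $\Z_{p,m,r}$ of these sets are the irreducible components of $\Z_n$, and that $\dim\Z_{p,m,r}=n^2+p$. For the relation $AB=qBA$, Chen and Lu \cite{CL19} found the components and Huang \cite{Hu21} counted the points over finite fields. The components with $p=0$ are those of the variety of circular complexes $AB=BA=0$, and they are known to be normal and Cohen--Macaulay \cite{St82,MeT99}.

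\subsection{The goal}

The theorem of Chen and Wang describes each component through its general point. Our goal is to describe all of its points, to find its normalization, and to decide whether it is normal and Cohen--Macaulay.

\subsection{The main results}

We write $\chi(A|U)\in\C[t]$ for the characteristic polynomial of $A$ on an invariant subquotient $U$ of $V$, and $\ord$ for the order of vanishing at $t=0$. Let $\hZ_{p,m,r}$ be the set of quadruples $(A,B,f,g)$, where $(A,B)\in\Z_n$ and $f,g\in\C[t]$ are monic of degrees $m$ and $r$, such that
\begin{align}
& f \text{ divides } \chi(A|\coker B),\quad\text{and}\quad g \text{ divides } \chi(B|\ker A), \label{eq:a}\\
& \chi(A|V)/(t^rf) \text{ and } \chi(B|V)/(t^mg) \text{ are polynomials in } t^2, \label{eq:b}\\
& \ord f+\ord g\le \dim(\ker AB\cap\ker A^n\cap\ker B^n). \label{eq:c}
\end{align}

\begin{thm}\label{thm:1}
The set $\hZ_{p,m,r}$ is closed in $\Z_n\times\C^m\times\C^r$. With its reduced structure it is an irreducible, normal, Cohen--Macaulay variety of dimension $n^2+p$. The projection $(A,B,f,g)\mapsto(A,B)$ is the normalization of $\Z_{p,m,r}$.
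\end{thm}

Since a normalization is surjective, we obtain the list of components through any point of $\Z_n$.

\begin{cor}
A pair $(A,B)\in\Z_n$ lies on $\Z_{p,m,r}$ if and only if \eqref{eq:a}--\eqref{eq:c} hold for some monic $f,g$ of degrees $m,r$. If $A$ and $B$ are nilpotent, this means
\[
\rank A\le 2p+m,\qquad \rank B\le 2p+r,\qquad \rank AB\le 2p.
\]
\end{cor}

In view of the commuting case one might expect every component to be normal and Cohen--Macaulay. This is false from $n=4$ on, and the exact range is as follows.

\begin{thm}\label{thm:2}
The following are equivalent:
\begin{enumerate}
\item $\Z_{p,m,r}$ is normal;
\item $\Z_{p,m,r}$ is Cohen--Macaulay;
\item $p=0$, or both $m\le1$ and $r\le1$.
\end{enumerate}
In particular, for every $n$ the components of $\Z_n$ of maximal dimension are normal and Cohen--Macaulay.
\end{thm}

As in \cite{Gi12}, we realize a finite cover of the normalization through a self-dual direct image from a derived variety of invariant flags. The main task is to show that this direct image has no higher cohomology. The idea of proving such a vanishing by viewing the direct image as a categorical trace, and using the tilting bundle of Bezrukavnikov and Mirkovi\'c \cite{BM13}, comes from Propp's work on coherent Springer sheaves \cite{Pr26}.

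In that setting, as in \cite{SY26}, one member of the pair lies in a group. A commuting pair can be made invertible by adding scalars, but an anti-commuting pair cannot. We therefore pass from $GL_n$ to the monoid of all matrices, and take traces over a category of \emph{polynomial} complexes. A further step separates one component from the others, which have varying dimensions. The results of \cite{Gi12,Pr26,SY26} are not used in the proofs.

\subsection{Further questions}

Conditions \eqref{eq:a}--\eqref{eq:c} are set-theoretic, and we do not determine generators of the prime ideal of $\Z_{p,m,r}$. Our arguments use characteristic zero in several places. It would also be interesting to know whether the components found in \cite{CL19} for other values of $q$ have Cohen--Macaulay normalizations.

\subsection{The organization}

Section~\ref{sec:flags} translates \eqref{eq:a}--\eqref{eq:c} into the existence of an invariant flag. In Section~\ref{sec:tilting} we show that polynomial complexes are generated by tilting bundles, and in Section~\ref{sec:trace} we deduce a vanishing theorem. The normalization is shown to be Cohen--Macaulay in Section~\ref{sec:CM}. In Section~\ref{sec:gen} we find generators of its coordinate ring and prove Theorems~\ref{thm:1} and~\ref{thm:2}.

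Throughout, $(p,m,r)$ is fixed and $k=n-m$. The member of dimension $i$ of a flag is written $V_i$, and the successive quotients of a flag are called its \emph{blocks}.

\section{Invariant flags of anti-commuting pairs}\label{sec:flags}

In this section we collect the linear algebra that will be needed.

\subsection{Adapted flags}

\begin{df}
A flag is \emph{adapted} to $(A,B)\in\Z_n$ if it is stable under $A$ and $B$ and has the following properties. Its blocks, from the bottom, have dimensions $r,2,\dots,2,1,\dots,1$, with $p$ twos and $m$ ones. We have $AV_r=0$ and $BV\subset V_k$. Both $A$ and $B$ have trace zero on each of the $p$ middle blocks.
\end{df}

\begin{prop}\label{prop:flag}
A quadruple $(A,B,f,g)$ lies in $\hZ_{p,m,r}$ if and only if $(A,B)$ has an adapted flag with $f=\chi(A|V/V_k)$ and $g=\chi(B|V_r)$.
\end{prop}

\begin{proof}
We first show that \eqref{eq:a} and \eqref{eq:c} hold if and only if there are invariant subspaces $V_r\subset V_k$ with $AV_r=0$, $BV\subset V_k$, and the given polynomials $f,g$.

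Use the generalized eigenspaces of $A^2$ and $B^2$ to write $V=V^0\oplus V^1\oplus V^2$. Here both matrices are nilpotent on $V^0$, the matrix $A$ is invertible on $V^1$, and on $V^2$ the matrix $A$ is nilpotent and $B$ is invertible. Every invariant subspace splits accordingly. Necessarily $V_r\cap V^1=0$ and $V_k\supset V^2$. So the required subspaces of $V^1$ and $V^2$ exist precisely when \eqref{eq:a} holds for the nonzero roots of $f$ and $g$.

Put $n_0=\dim V^0$, $m_0=\ord f$, $r_0=\ord g$, $K=V^0\cap\ker A$ and $I=BV^0$. In $V^0$ we need invariant subspaces $U\subset U'$ of dimensions $r_0$ and $n_0-m_0$, with $U\subset K$ and $I\subset U'$. If they exist, then
\[
r_0\le\dim K,\qquad \dim I\le n_0-m_0,\qquad \rank(AB|V^0)\le n_0-m_0-r_0.
\]
These inequalities are the rest of \eqref{eq:a}, together with \eqref{eq:c}. Conversely, assume them. All composition factors of $V^0$ have dimension one, so there is an invariant $U\subset K$ of dimension $r_0$ which contains, or is contained in, $K\cap I$. Then
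\[
\dim(U+I)=\max\{\dim I,\ r_0+\rank(AB|V^0)\}\le n_0-m_0,
\]
and we can enlarge $U+I$ to $U'$.

Condition \eqref{eq:b} now says that $A$ and $B$ have even characteristic polynomials on $V_k/V_r$. This is clearly necessary. For sufficiency it is enough, by induction, to find in $V_k/V_r\neq0$ an invariant plane on which both matrices are traceless. If both are nilpotent, any invariant plane will do. Otherwise we may assume by symmetry that $A$ has eigenvalues $\pm c\ne0$. Choose eigenvectors $v_\pm$ for them which are also eigenvectors of $B^2$. If $Bv\neq0$ for $v=v_+$ or $v=v_-$, take the span of $v$ and $Bv$. If not, take the span of $v_+$ and $v_-$. Finally, complete the flag by triangularizing $A$ on $V/V_k$.
\end{proof}

\subsection{Two dimension estimates}

\begin{lem}\label{lem:dim}
The pairs $(A,B)\in\Z_n$ with a prescribed $\chi(A|V)$ and with $\dim\ker B\ge j$ form a set of dimension at most $n^2-j$.
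\end{lem}

\begin{proof}
For a finite-dimensional $\C[t]$-module $N$ put $e(N)=\dim\End_{\C[t]}N\ge\dim N$. The submodules of $M$ isomorphic to $N$ with quotient isomorphic to $N'$ form a variety of dimension at most $\frac12(e(M)-e(N)-e(N'))$. This is the degree bound for Hall polynomials \cite[II (4.3)]{Mac95}.

Fix $A$. Then $B$ is a homomorphism from $M=(V,A)$ to $M'=(V,-A)$, and $e(M)=e(M')$. There are finitely many possible isomorphism types for its kernel $K$, image $I$ and cokernel $C$. The homomorphisms with given types form a set of dimension at most
\[
\tfrac12\big(e(M)-e(K)-e(I)\big)+e(I)+\tfrac12\big(e(M')-e(I)-e(C)\big)\le e(M)-j.
\]
The conjugacy class of $A$ has dimension $n^2-e(M)$, and only finitely many classes occur.
\end{proof}

\begin{lem}\label{lem:cyclic}
The pairs $(A,B)\in\Z_n$ with $A$ nilpotent and $B$ not cyclic form a set of dimension less than $n^2$.
\end{lem}

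\begin{proof}
For fixed $A$ the matrices $B$ form a vector space, and being cyclic is an open condition. By Lemma~\ref{lem:dim} it suffices to find one cyclic $B$. On a Jordan block $\C[t]/(t^s)$ put $(Bh)(t)=b(1+t)h(-t)$, with $b\ne0$. Then $B^2=b^2(1-t^2)$. If $s\ge2$, the eigenvalues of $B$ are $b$ and $-b$, and $\ker(B^2-b^2)$ is a plane, so both eigenspaces are lines. Now use different values of $b^2$ on different Jordan blocks.
\end{proof}

\section{Polynomial complexes and tilting bundles}\label{sec:tilting}

In this section we introduce polynomial complexes and construct generators for them which have no higher extensions. All functors are derived. The category \emph{generated} by a class of objects is its closure under shifts, cones and direct summands. We write $\Hom_G$ for equivariant morphisms, while $\Ext$ is always non-equivariant.

\subsection{Polynomial complexes}

A \emph{type} is a decomposition $V=U_1\oplus\dots\oplus U_s$ into consecutive coordinate blocks, some of which are declared \emph{null}. Let $P$ be the group of block upper triangular matrices, $L=\prod GL(U_i)$ its Levi subgroup, and $\fn$ the nilradical of its Lie algebra $\fp$. Let $\fa\subset\fp$ consist of the matrices whose null diagonal blocks vanish, and put
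\[
X=G\times^P\fa .
\]
A point of $X$ is a flag together with a matrix $A$ preserving it. The group $\C^*$ scales $A$, and $\sigma:X\to X$ denotes $A\mapsto-A$. Let $D(X)$ be the bounded derived category of $G$-equivariant coherent sheaves.

\begin{df}
The category $\cP(X)\subset D(X)$ of \emph{polynomial complexes} is generated by the vector bundles attached to the irreducible polynomial representations of $L$. If the flags have a member $V_k$, then $\cJ(X)\subset\cP(X)$ is generated by those of the bundles which have positive degree in the blocks above $V_k$.
\end{df}

When all blocks have size one and none is null, $X$ is the Grothendieck resolution $\tg$. It carries line bundles $\cL_i=V_i/V_{i-1}$, and we put $\cL^\lambda=\bigotimes\cL_i^{\lambda_i}$.

Merging adjacent non-null blocks gives a projective morphism $\pi$. It is a smooth base change of a product of partial Grothendieck resolutions. Hence $\pi_*\cO$ is a free module of positive rank, obtained by adjoining the coefficients of the characteristic polynomials of the smaller blocks. In particular, any $F$ is a summand of $\pi_*\pi^*F$.

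Given $X$, let $X^{\rm fl}$ be obtained by splitting every non-null block into blocks of size one. Let $Y$ be the bundle over $X^{\rm fl}$ of complete flags in the null blocks. We have maps
\[
\tg\xleftarrow{\ \iota\ }Y\xrightarrow{\ \varpi\ }X^{\rm fl}\xrightarrow{\ \pi\ }X,
\]
and we put $\Pi F=\varpi_*(\iota^*F\otimes\cL^{-\rho_0})$. Here $\rho_0$ is $(0,1,2,\dots)$ on each null block and zero elsewhere.

\begin{lem}\label{lem:bott}
The functor $\Pi$, and the direct and inverse images along merging maps, preserve $\cP$. They preserve $\cJ$ when it is defined on both sides. The image of $\cP(\tg)$ under $\pi_*\Pi$ generates $\cP(X)$, and likewise for $\cJ$.
\end{lem}

\begin{proof}
On the flag variety of one block put $\rho=(0,1,2,\dots)$. By Bott's theorem, if $\mu+\rho$ has nonnegative entries, then the cohomology of $\cL^\mu$ is zero or a shift of an irreducible polynomial representation of degree $\sum\mu_i$. Every such representation arises in this way. Thus $\Pi$ preserves $\cP$ and $\cJ$, and its images generate.

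For $\pi_*\cL^\lambda$, embed $X^{\rm fl}$ in the bundle of flags over $X$ and use the Koszul resolution. Its terms are filtered by products of distinct bundles $\cL_i\cL_j^{-1}$, with $i<j$ in one non-null block. The factor $\cL_j^{-1}$ occurs at most $\rho_j$ times, so the same criterion applies. Since $F$ is a summand of $\pi_*\pi^*F$, we obtain the generation statement and the assertion for all merging maps. Inverse images are clear.
\end{proof}

\subsection{The tilting bundle of Bezrukavnikov and Mirkovi\'c}

On $\tg$, let $\theta_i$ be the tensor product with $\cL_i$. Let $\Theta_i=\pi_i^*\pi_{i*}$, where $\pi_i$ merges the blocks $i$ and $i+1$. We write $\add\cE$ for the class of non-equivariant summands of finite sums of copies of $\cE$. We shall use the following known results.

\begin{thm}\label{thm:BM}\leavevmode
\begin{enumerate}
\item \cite{Ri08,BR12} The equivariant and non-equivariant derived categories of $\tg$ have autoequivalences $\Sigma_1,\dots,\Sigma_{n-1}$ with exact triangles
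\[
F\to\Theta_iF\to\Sigma_iF,\qquad \Sigma_i^{-1}F\to\Theta_iF\to F.
\]
They satisfy $\Sigma_i\cO\cong\cO$ and $\Sigma_i\theta_i\Sigma_i\cong\theta_{i+1}$. Together with the $\theta_i$ they define a weak action of the extended affine braid group, in which
\[
\Omega=\theta_n\Sigma_{n-1}^{-1}\cdots\Sigma_1^{-1}\cong\Sigma_{n-1}\cdots\Sigma_1\theta_1
\]
has length zero.
\item \cite[\S\S1.5, 2.3--2.5]{BM13} There is a $G\times\C^*$-equivariant vector bundle $\cE$ on $\tg$ with $\Ext^{>0}(\cE,\cE)=0$, such that $\add\cE$ is the smallest class which contains $\cO$ and is closed under sums, summands and the reflection functors $\Omega^j\Theta_i\Omega^{-j}$.
\item \cite[\S4]{BM13}, see also \cite[\S4]{BL23}. Let $P$ be a parabolic subgroup. Twist $\cE$ by $-\rho$, restrict it to the bundle of complete flags over $T^*(G/P)$, and take the direct image on $T^*(G/P)$. Up to a shift, the result is a vector bundle without higher self-extensions.
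\end{enumerate}
\end{thm}

Conventions in the literature differ by passage to the dual bundle, which does not affect these statements. We absorb the shift in (3) into the definition of $\Pi$.

\begin{lem}\label{lem:stable}
The class $\add\cE$ is stable under $\pi^*\pi_*$ for every merging map $\pi:\tg\to X$, and under $\Omega$.
\end{lem}

\begin{proof}
Let $s_{i_1}\cdots s_{i_N}$ be a reduced word for the longest element of the Weyl group of $L$. We claim that $\pi^*\pi_*$ is a summand of $\Theta_{i_1}\cdots\Theta_{i_N}$. The first functor has kernel $\cO_S$, where $S=\tg\times_X\tg$ is a reduced local complete intersection of dimension $n^2$. The second has kernel $q_*\cO_{S'}$, where $S'$ is the iterated derived fibre product and $q:S'\to S$ is proper.

Relative to the first projection to $\tg$, the dualizing complexes of $S$ and $S'$ are trivial and have the same $\C^*$-weight. Indeed, the Jacobian of $\pi$ is a product of $N$ roots, and that of each $\pi_i$ is one root. So Grothendieck duality gives maps $\cO_S\to q_*\cO_{S'}\to\cO_S$ of weight zero, whose composite must be a constant. This constant is nonzero, since $q$ is an isomorphism over the open set where $A$ is regular semisimple and the two flags are opposite in every block. The claim and the first assertion follow.

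Now take $X=\g$. We have $\Omega^{-1}\cO=\cL_1^{-1}$, and $\pi_*\cL_1^{-1}$ is a sum of copies of $V^*\otimes\cO$. Hence $\Omega\cO$ is a summand of $\Omega\pi^*\pi_*\Omega^{-1}\cO$, which lies in $\add\cE$ by the claim. Conjugation by $\Omega$ permutes the reflection functors, so $\Omega$ preserves $\add\cE$.
\end{proof}

\subsection{Generators of $\cP(X)$ and $\cJ(X)$}

Let $\cT(X)$ be the class of those $T\in\cP(X)$ whose pullback to $X^{\rm fl}$ lies in $\add(\Pi\cE)$. These classes are preserved by $\sigma^*$ and by pullback along merging maps.

\begin{prop}\label{prop:tilt}
The objects of $\cT(X)$ are vector bundles, and $\Ext^{>0}(T,T')=0$ for $T,T'\in\cT(X)$. The class $\cT(X)$ generates $\cP(X)$, and $\cT(X)\cap\cJ(X)$ generates $\cJ(X)$.
\end{prop}

\begin{proof}
The non-null diagonal entries of $A$ define a smooth map from $X^{\rm fl}$ to a vector space. Its zero fibre is the cotangent bundle of a partial flag variety. On this fibre $\Pi\cE$ is the bundle of Theorem~\ref{thm:BM}(3), up to a line bundle. By the graded Nakayama lemma, $\Pi\cE$ is a vector bundle without higher self-extensions. The first assertion follows, because $\pi$ is surjective and $\cO$ is a summand of $\pi_*\cO$.

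Consider generation for $X=\tg$. By Lemmas~\ref{lem:bott} and~\ref{lem:stable}, the class $\cT(\tg)$ is stable under the $\Theta_i$ and $\Omega$. The category it generates is therefore stable under the $\Sigma_i^{\pm1}$, hence under $\theta_n$, and hence under all $\theta_j$. It contains $\cO$, so it equals $\cP=\cP(\tg)$.

If $m>0$, the category generated by $\cT(\tg)\cap\cJ(\tg)$ contains $\Omega\cP=\theta_n\cP$, and it is stable under $\Sigma_j^{-1}$ for $j>k$. By descending induction it contains $\theta_j\cP=\Sigma_j^{-1}\theta_{j+1}\cP$ for all $j>k$. So it equals $\cJ(\tg)$.

For general $X$, let $\pi'$ be the map from $\tg$ which merges the same blocks as $\pi$. Base change gives $\pi^*\pi_*\Pi\cong\Pi\pi'^*\pi'_*$. By Lemma~\ref{lem:stable}, $\pi_*\Pi$ sends $\cT(\tg)$ into $\cT(X)$. Now apply Lemma~\ref{lem:bott}.
\end{proof}

We also record a standard fact; compare \cite{Bo10}.

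\begin{lem}\label{lem:formal}
Let $\cC$ be a class of equivariant vector bundles, closed under finite sums, with no higher extensions between its members. Every object $K$ of the category generated by $\cC$ is a summand of a bounded complex $C^\bullet$ with terms in $\cC$. If there are no nonzero equivariant morphisms $C\to K[i]$ with $C\in\cC$ and $i>0$, one can take $C^i=0$ for $i>0$.
\end{lem}

\begin{proof}
Morphisms in the derived category between bounded complexes over $\cC$ are represented by chain maps. So such complexes form a triangulated subcategory, which gives the first assertion. Under the extra hypothesis the retraction $C^\bullet\to K$ vanishes on the subcomplex $C^{>0}$, and so it factors through $C^{\le0}$.
\end{proof}

\section{A vanishing theorem over the monoid of matrices}\label{sec:trace}

In this section the non-null blocks of $X$ have size at most two, and the last $m$ blocks are non-null of size one. We study the equation $BA=A'B$, with $B$ not necessarily invertible, as a kernel on $X\times X$. Setting $A'=-A$ will then give the vanishing theorem.

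\subsection{The kernel $\cM$}

For a non-null block $U$, let $M(U)\subset\End(U)^3$ be the closure of the set of triples $(A,A',B)$ with $B$ invertible and $BA=A'B$. For a null block let $M(U)=\{(0,0,B)\}$. We view $B$ as a map from $U$ to a second copy $U'$, so that $GL(U)\times GL(U')$ acts. The entries of $B$ span the representation $U\otimes U'^*$.

If $U$ is non-null of dimension one, then $M(U)$ is given by $A=A'$. If it has dimension two, then $M(U)$ is given by
\begin{equation}\label{eq:M2}
\tr A=\tr A',\qquad \det A=\det A',\qquad BA=A'B.
\end{equation}
To see this, take $A$ and $A'$ traceless, and identify $\Hom(U,U')=\C^4$ and $\fsl_2\oplus\fsl_2=\mathfrak{so}_4=\bigwedge^2\C^4$. The last five equations become the Pl\"ucker relations of $Gr(2,5)$ in $\bigwedge^2\C^4\oplus\C^4$. They generate a prime ideal of codimension three, with a self-dual Pfaffian resolution of ranks $1,5,5,1$ \cite{BE77}. The generators in this resolution form sums of the representations $\C$, $U\otimes U'^*$ and $\det U\otimes\det U'^*$.

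We identify $G\times G$-equivariant sheaves on $X\times X$ with $P\times P$-equivariant modules over $\C[\fa\times\fa]$. On the variety
\[
\{(A,A',B)\in\fa\times\fa\times\fp\mid (A_i,A_i',B_i)\in M(U_i)\text{ for all diagonal blocks}\},
\]
the matrix $BA-A'B$ takes values in $\fn$. Let $\cM$ be its Koszul complex, regarded as a complex on $X\times X$. It is a direct sum of bounded coherent complexes $\cM_d$, according to the degree $d$ in $B$.

Let $\fp'=\{B\in\fp\mid BV\subset V_k\}$, a two-sided ideal of the algebra $\fp$. Replacing $\fp$ by $\fp'$ and $\fn$ by $\fn\cap\fp'$ gives a quotient complex $\cM'$. Define $\cI$ by the exact sequence
\[
0\to\cI\to\cM\to\cM'\to0 .
\]

\begin{lem}\label{lem:weights}\leavevmode
\begin{enumerate}
\item $\cM_d$ lies in the category generated by the $F\boxtimes F'^\vee$ with $F,F'\in\cP(X)$.
\item $\cI_d$ lies in the category generated by the $F\boxtimes F'^\vee$ with $F,F'\in\cJ(X)$.
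\item If $F'\in\cJ(X)$, then $\Hom_{G\times G}(F\boxtimes F'^\vee,\cM'[i])=0$ for all $F$ and $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Filter the terms of $\cM_d$ by the weights of the centre of $L\times L$ on their generators. The pieces are pulled back from the diagonal blocks of $A$ and $A'$. They are sums of tensor products of homogeneous parts of the rings $\C[M(U_i)]$ with symmetric and exterior powers of the spaces $U_j\otimes U_i'^*$, $i<j$. So (1) follows from the resolutions above.

The pieces of $\cI_d$ are those which involve an entry of $B$, or an equation, from the last $m$ rows. Such an entry also lies in the last $m$ columns, and (2) follows.

For (3), let $F'$ come from a representation of $L$. Consider the one-parameter subgroup of the second copy of $P$ which scales the last $m$ coordinates. Its weights are positive on $F'$. They are nonnegative on $\cM'$ and on the cochains $\bigwedge\fn^*$ which compute the cohomology of the unipotent radical. Hence the cohomology of this copy of $P$ with coefficients in $F'\otimes\cM'$ vanishes.
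\end{proof}

Let $\cM^\times=\cM[\det B^{-1}]$. When $B$ is invertible the equations say $A=B^{-1}A'B$. So $\cM^\times$ is the direct image of the structure sheaf under the map $X\times G\to X\times X$, $(x,B)\mapsto(x,Bx)$. The next lemma shows that polynomial complexes do not distinguish $\cM$ from $\cM^\times$. Its proof is a weight argument in the spirit of \cite{Te00}.

\begin{lem}\label{lem:yoneda}
For $F\in\cP(X)$, $F'\in D(X)$ and all $i$, localization gives an isomorphism
\[
\Hom_{G\times G}(F\boxtimes F'^\vee,\cM[i])\cong\Hom_{G\times G}(F\boxtimes F'^\vee,\cM^\times[i])=\Hom_G(F,F'[i]).
\]
\end{lem}

\begin{proof}
We may assume that $F$ is a polynomial representation of $L$. Let $P$ act through the first factor. It suffices to show that $\RG(P,F^*\otimes\cM)$ does not change as we invert $\det B_1,\det B_2,\dots$ in this order.

The cone of the first localization is obtained from $\cM$ by replacing $\C[M(U_1)]$ with
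\[
N=\C[M(U_1)][\det B_1^{-1}]\big/\C[M(U_1)].
\]
The localized ring is $\C[A_1']\otimes\C[GL(U_1)]$. By the Peter--Weyl and Cauchy decompositions, the sum of its polynomial $GL(U_1)$-submodules is $\C[A_1']\otimes\C[\End U_1]$, which is contained in $\C[M(U_1)]$. So $N$ has no polynomial constituent.

The cohomology of $P$ is computed by tensoring with $\bigwedge\fn^*$ and taking $L$-invariants. Apart from $N$, the group $GL(U_1)$ acts nontrivially only on $F^*$, on $\bigwedge\fn^*$, and on the functions of the off-diagonal entries in the first block row of $A$. All three are dual to polynomial representations. So there are no invariants, and the first localization changes nothing.

Suppose now that $\det B_1,\dots,\det B_{j-1}$ have been inverted, and put $U=U_1\oplus\dots\oplus U_{j-1}$. The subgroup of $P$ acting trivially on $V/U$ acts freely on the matrices $B$, and each orbit contains exactly one matrix $\operatorname{diag}(1_U,\bar B)$. On this slice the equations in the rows of $U$ form a regular sequence, which expresses those rows of $A$ in terms of $A'$ and $\bar B$. We are left with the complex $\cM$ and the parabolic subgroup for $V/U$, together with some entries of $A'$ on which this subgroup acts trivially. The argument for the first block now applies to $\det B_j$.
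\end{proof}

\subsection{Twisted traces}

Let $\gamma:X\to X\times X$ be the map $x\mapsto(x,\sigma x)$, and put $\Tr(K)=\RG(X,\gamma^*K)$. Consider the ordinary scheme
\[
\Fix(X)=\{(x,B)\in X\times G\mid Bx=\sigma x\}.
\]
Inverting $\det B$ gives a restriction map from $H^0\Tr(\cM)$ to the functions on $\Fix(X)$.

Let $F\in D(X)$, and let $\varphi:\sigma^*F\to F$ be a morphism, not necessarily equivariant. We denote by $\ch(F,\varphi)$ the function on $\Fix(X)$ given by the supertrace of
\[
F_x\xrightarrow{\ B\ }F_{\sigma x}\xrightarrow{\ \varphi\ }F_x .
\]
The definitions of $\Fix$ and $\ch$ make sense for every type.

\begin{prop}\label{prop:trace}\leavevmode
\begin{enumerate}
\item The complexes $\Tr(\cI)$, $\Tr(\cM)$ and $\Tr(\cM')$ have no cohomology in positive degrees. In particular $H^0\Tr(\cM)\to H^0\Tr(\cM')$ is surjective.
\item Every element of $H^0\Tr(\cM)$ restricts to $\ch(T,\varphi)$ for some $T\in\cT(X)$ and some $\varphi$.
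\item If $T\in\cT(X)\cap\cJ(X)$, then every $\ch(T,\varphi)$ is the restriction of an element coming from $H^0\Tr(\cI)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cC$ consist of the sums of bundles $T\boxtimes T'^\vee$ with $T,T'\in\cT(X)$. By Proposition~\ref{prop:tilt} and Lemmas~\ref{lem:weights}(1) and~\ref{lem:yoneda}, the complex $\cM_d$ satisfies all the hypotheses of Lemma~\ref{lem:formal}. So it is a summand of a complex $C^\bullet$ over $\cC$ in degrees $\le0$. Moreover,
\[
\Tr(T\boxtimes T'^\vee)=\mathrm R\!\Hom(\sigma^*T',T)
\]
is concentrated in degree zero. Hence $\Tr(\cM_d)$ has no positive cohomology, and $\Tr(C^0)$ maps onto $H^0\Tr(\cM_d)$.

By Lemma~\ref{lem:weights}(3), morphisms from $T\boxtimes T'^\vee$ to $\cI[i]$ and to $\cM[i]$ agree when $T'\in\cJ(X)$. So the same argument applies to $\cI_d$, with the class $\cT(X)\cap\cJ(X)$. The long exact sequence then handles $\cM'$, and (1) is proved.

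Let $T\boxtimes T'^\vee\to\cM$ correspond to $\psi:T\to T'$ under Lemma~\ref{lem:yoneda}. On $X\times G$ it is given by $v\otimes\xi\mapsto\langle\xi,B\psi(v)\rangle$. It therefore sends $\varphi\in\Hom(\sigma^*T',T)$ to an element which restricts to $\ch(T',\psi\varphi)$. Taking direct sums, we get (2). For (3), take $\psi=\mathrm{id}_T$ and lift the corresponding morphism to $\cI$.
\end{proof}

\section{The normalization of $\Z_{p,m,r}$ is Cohen--Macaulay}\label{sec:CM}

In this section we apply the vanishing theorem to a derived variety of adapted flags. From now on $X$ has blocks of sizes $r,2,\dots,2,1,\dots,1$, as in Section~\ref{sec:flags}, and only the first block is null. This block may be empty.

\subsection{Derived varieties of flags}

For traceless $2\times2$ matrices we have $AB+BA=\tr(AB)\cdot1$. So the middle blocks of an adapted flag lie in the five-dimensional quadric
\[
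\Q=\{(A,B)\in\fsl_2\times\fsl_2\mid\tr AB=0\}.
\]
Let $a_1,\dots,a_m$ be the last $m$ diagonal entries of $A\in\fa$, and let $\fa_0\subset\fa$ be their zero set. Let $(\fu,\fv)$ be one of the pairs
\[
(\fa,\fp'),\qquad(\fa_0,\fp'),\qquad(\fa_0,\fp).
\]
On the variety
\[
E=G\times^P\{(A,B)\in\fu\times\fv\mid\text{the $p$ middle diagonal blocks lie in }\Q\},
\]
the matrix $AB+BA$ is a section of the vector bundle attached to $\fn\cap\fv$. In the three cases we denote its derived zero locus by $\tZ$, $\tZ'$ and $\tZ''$, respectively. Their structure sheaves are Koszul complexes on $E$. Let $R$, $R'$ and $R''$ be the corresponding rings $H^0(\cO)$. They are finite over $\C[\g\times\g]$, since $E$ is projective over $\g\times\g$.

The points of $\tZ$ are the anti-commuting pairs with an adapted flag. The other two schemes are auxiliary.

\begin{prop}\label{prop:vanish}
The structure sheaves of $\tZ,\tZ',\tZ''$ have no cohomology in positive degrees, and $R'=R/(a_1,\dots,a_m)$. There is a commutative square of surjective restriction maps
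\[
\begin{array}{ccc}
H^0\Tr(\cM)&\longrightarrow&R''\\
\downarrow&&\downarrow\\
H^0\Tr(\cM')&\longrightarrow&R'.
\end{array}
\]
\end{prop}

\begin{proof}
Let $K$ be the Koszul dg algebra of $AB+BA$ on $\gl_2\times\gl_2$. We use three equivariant dg modules over $K$. The first two are $\mathsf Q=\C[\Q]$ and $\mathsf Y=\C[\{A=0\}]$. The third, $\mathsf M$, is the algebra of the derived intersection of $M(\C^2)$ with $\{A'=-A\}$, for a non-null block $\C^2$. It is a $K$-algebra because $BA-A'B$ vanishes on $M(\C^2)$.

We compute $\mathsf M$ from \eqref{eq:M2}. The first equation becomes $\tr A=0$. Over $S=\C[\fsl_2\times\gl_2]$, the complex $\mathsf M$ is then the specialized Pfaffian complex, which is self-dual of length three. Since $AB+BA=\tr(B)A+\tr(AB)\cdot1$ for traceless $A$, we find
\[
H^0(\mathsf M)=S/(\tr(B)A,\ \tr AB),\qquad 0\to\mathsf Y\xrightarrow{\ \tr B\ }H^0(\mathsf M)\to\mathsf Q\to0 .
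\]
Here $\mathsf Q$ is a complete intersection of codimension two, and $\mathsf Y$ has codimension three. Self-duality gives $H^i(\mathsf M)=0$ for $i<-1$, and $H^{-1}(\mathsf M)\cong\Ext^2_S(H^0(\mathsf M),S)\cong\mathsf Q$. No character twist appears, because $GL_2$ acts through $PGL_2$. Thus there are exact triangles
\begin{equation}\label{eq:tri}
\mathsf N\to\mathsf M\to\mathsf Q,\qquad \mathsf Q[1]\to\mathsf N\to\mathsf Y .
\end{equation}

Fix $\fv=\fp$ or $\fv=\fp'$. Let $\mathcal K$ be the Koszul algebra of the map $AB+BA$ from $\fa_0\times\fv$ to $\fa_0\cap\fv$. It is semi-free over the algebra $K^{\otimes p}$ of the middle diagonal blocks. For equivariant dg $K$-modules $N_i$ put
\[
\mathsf H(N_1,\dots,N_p)=\RG\big(G/P,\ \mathcal K\otimes_{K^{\otimes p}}(N_1\otimes\dots\otimes N_p)\big).
\]
This functor preserves exact triangles in each variable, and it preserves boundedness. If all $N_i$ equal $\mathsf Q$, it gives the cohomology of $\tZ''$ or $\tZ'$. If all $N_i$ lie in $\{\mathsf M,\mathsf Y\}$, then by associativity of derived fibre products it gives $\Tr(\cM)$ or $\Tr(\cM')$, for the type in which the blocks with $N_i=\mathsf Y$ are also null. In that case there is no positive cohomology, by Proposition~\ref{prop:trace}.

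We prove the same vanishing for all $N_i\in\{\mathsf M,\mathsf Y,\mathsf Q\}$, by induction on the number of entries $\mathsf Q$. Single out one such entry and omit the other entries from the notation. By \eqref{eq:tri} and the inductive hypothesis, for $i>0$ the group $\mathsf H^i(\mathsf Q)\cong\mathsf H^{i+1}(\mathsf N)$ is a quotient of $\mathsf H^{i+2}(\mathsf Q)$. By boundedness it vanishes. It follows also that $\mathsf H^1(\mathsf N)=0$, so $\mathsf H^0(\mathsf M)\to\mathsf H^0(\mathsf Q)$ is onto. Together with Proposition~\ref{prop:trace}(1), this proves the assertions on $\tZ'$, $\tZ''$ and the square.

Finally, $\RG(\tZ',\cO)=\RG(\tZ,\cO)\otimes^L_{\C[a_1,\dots,a_m]}\C$. The cohomology of $\tZ$ consists of finitely generated graded $\C[\g\times\g]$-modules, and the $a_j$ have positive degree. Nakayama's lemma, applied to the top cohomology, gives the remaining assertions.
\end{proof}

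On each block $A^2$ acts by a scalar, which we call the \emph{value} of the block. The values are $0,d_1,\dots,d_p,a_1^2,\dots,a_m^2$, where $-d_i$ is the determinant of $A$ on the $i$th middle block. By Lemma~\ref{lem:dim},
\begin{equation}\label{eq:fibres}
\begin{aligned}
&\text{the fibres of }(d,a):\Spec R\to\C^{p+m}\text{ have dimension at most }n^2-m,\\
&\text{the fibres of }d:\Spec R''\to\C^{p}\text{ have dimension at most }n^2 .
\end{aligned}
\end{equation}

\begin{prop}\label{prop:CM}
The rings $R$ and $R''$ are Cohen--Macaulay of pure dimension $n^2+p$.
\end{prop}

\begin{proof}
In both cases $E$ is Gorenstein, and
\[
\dim E-\dim(\fn\cap\fv)=2\dim\fn+r^2+5p+m=n^2+p .
\]
The line bundle $\omega_E\otimes\det(\fn\cap\fv)$ is trivial. Indeed, the off-diagonal entries of $A$ cancel the canonical bundle of $G/P$, the off-diagonal entries of $B$ cancel $\det(\fn\cap\fv)$, and the diagonal blocks contribute trivial characters.

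Put $S=\C[\g\times\g]$ and $c=2n^2-(n^2+p)$, and let $C$ be $\RG(\tZ,\cO)$ or $\RG(\tZ'',\cO)$. Grothendieck duality gives $\mathrm R\!\Hom_S(C,S)\cong C[-c]$. The complex $C$ lies in degrees $\le0$, and its support has codimension at least $c$ by \eqref{eq:fibres}. Hence $\mathrm R\!\Hom_S(C,S)$ lies in degrees $\ge c$. So $C$ is a module, and $\Ext^i_S(C,S)=0$ for $i\ne c$, as required.
\end{proof}

\subsection{Normality of $R$}

\begin{lem}\label{lem:split}
Divide the blocks into groups, and let $V=\bigoplus V^{(j)}$ be the corresponding decomposition. Over the locus where blocks in different groups have different values, $\tZ$ is isomorphic to
\[
G\times^{\prod GL(V^{(j)})}\prod_j\tZ^{(j)},
\]
where $\tZ^{(j)}$ is the analogous derived scheme for the $j$th group. The same holds, compatibly, for $\tZ'$ and $\tZ''$.
\end{lem}

\begin{proof}
The generalized eigenspaces of $A^2$ split $V$ and the flag according to the groups. This reduces $G$ to $\prod GL(V^{(j)})$ and makes $A$ preserve each $V^{(j)}$. The map $B\mapsto AB+BA$ is invertible on the space of entries of $\fv$ which join different groups, since its eigenvalues there are sums $\alpha+\beta$ with $\alpha^2\neq\beta^2$. So these entries cancel against the corresponding equations.
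\end{proof}

\begin{lem}\label{lem:two}
For $(p,m,r)=(0,2,0)$, $(0,1,r)$ or $(1,0,r)$, the derived scheme $\tZ$ is an ordinary normal scheme. The same holds for $(1,1,0)$ and $(2,0,0)$ over the locus where $A$ is invertible.
\end{lem}

\begin{proof}
For $(0,2,0)$ there are no equations, and $\tZ$ is smooth. In the other cases write
\[
A=\begin{bmatrix}A_1&u\\0&A_2\end{bmatrix},\qquad B=\begin{bmatrix}B_1&v\\0&B_2\end{bmatrix}.
\]
The equation is $\Phi(u,v)=A_1v+vA_2+B_1u+uB_2=0$. By Serre's criterion it suffices to show that the zero scheme has the expected dimension and is smooth in codimension one.

In the case $(1,0,r)$ we first discard the locus $A_2=0$. There $v$ is free and $B_1u+uB_2=0$. For fixed $u$, the image of $(B_1,B_2)\mapsto B_1u+uB_2$ is the tangent space at $u$ to the variety of matrices of the same rank. So this locus has dimension $r^2+3+2r$, which is two less than the expected dimension.

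Now the diagonal blocks run through a smooth variety $N$. The corank $j$ of the linear map $\Phi$ is the dimension of the space of solutions $\xi$ of
\begin{equation}\label{eq:xi}
\xi A_1+A_2\xi=0,\qquad \xi B_1+B_2\xi=0 .
\end{equation}
The loci in $N$ with $j\ge1$ are as follows.
\begin{itemize}
\item Case $(0,1,r)$. We need $A_2=0$, and then $j$ is the corank of $B_1$. The codimension is $1+j^2$.
\item Case $(1,0,r)$. We need $\det A_2=0$. Then $B_2$ acts on the line $\ker A_2$ by a scalar $b$, and $j$ is the corank of $B_1+b$. The codimension is $1+j^2$.
\item Case $(1,1,0)$. The values must agree and $\det B_1=0$, which gives codimension two. Since $A_1$ has distinct eigenvalues, $j\le1$.
\item Case $(2,0,0)$. The values must agree and $\det B_1=\det B_2$, which gives codimension two. The first equation in \eqref{eq:xi} has a basis of solutions consisting of two maps of rank one. So $j\le2$, and $j=2$ forces $B_1=B_2=0$, which gives codimension five.
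\end{itemize}
Thus the zero scheme has the expected dimension, the part with $j=1$ has codimension at least one, and the part with $j\ge2$ has codimension at least two. The part with $j=0$ is smooth.

It remains to show that over a point of $N$ with $j=1$, the general point of $\ker\Phi$ is a smooth point of the zero scheme. Regard the solution $\xi$ as a linear form on the target of $\Phi$. If all points of $\ker\Phi$ were singular, then $\xi\circ\partial_\nu\Phi$ would vanish on $\ker\Phi$ for every tangent vector $\nu$ of $N$. So $\xi\circ\partial_\nu\Phi=-\xi'\circ\Phi$ for some $\xi'$, and $\xi+\epsilon\xi'$ would solve \eqref{eq:xi} to first order along $\nu$. In the case $(0,1,r)$ this forces $\partial_\nu A_2=0$. In the other cases \eqref{eq:xi} implies $\xi A_1^2=A_2^2\xi$, so $\partial_\nu$ kills the difference of the two values. These functions have nonzero differential on $N$, a contradiction.
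\end{proof}

\begin{thm}\label{thm:normal}
The ring $R$ is a normal domain with an action of $S_p\times S_m$. The variety $\Spec R^{S_p\times S_m}$ is the normalization of $\Z_{p,m,r}$, and it is Cohen--Macaulay.
\end{thm}

\begin{proof}
Let $O\subset\C^{p+m}$ be the open set where at most one pair among the $p+m+1$ values coincide. Its complement has codimension at least two. By \eqref{eq:fibres}, so does the preimage of the complement in $\Spec R$. Over $O$, Lemmas~\ref{lem:split} and~\ref{lem:two} show that $\tZ$ is a normal scheme, and hence so is $\Spec R$. Since $R$ is Cohen--Macaulay, it is normal.

Again by \eqref{eq:fibres}, the locus where all values are distinct is dense in $\Spec R$. Over this locus $\tZ$ is an affine open subset of $G\times^L(\gl_r\times\Q^p\times\C^m)$. This is irreducible, so $R$ is a domain. The group $S_p\times S_m$ acts on this open set by permuting the blocks. The map to $\Z_n$ has image $\Z^\circ_{p,m,r}$, and its fibres are the orbits.

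The action extends to $R$, because $R$ is the integral closure of $\C[\Z_{p,m,r}]$ in the fraction field of $R$. The ring of invariants is normal, and it is finite and birational over $\C[\Z_{p,m,r}]$. It is Cohen--Macaulay because it is a direct summand of $R$.
\end{proof}

\section{Generators of the normalization}\label{sec:gen}

In this section we show that the normalization is obtained by adjoining the coefficients of $f=\prod(t-a_j)$ and $g=\chi(B|V_r)$. We then deduce the main theorems. We write $\C[A,B,g]$ for the algebra of functions generated by the entries of $A,B$ and the coefficients of $g$, and similarly for other lists of generators.

\subsection{Traces over a Grassmannian}

Consider the merging maps
\[
X\xrightarrow{\ \pi\ }X_1\xrightarrow{\ \tau\ }X_2,
\]
where $X_1$ has blocks of sizes $r,2p,1,\dots,1$ and $X_2$ has blocks of sizes $r,n-r$.

We shall use the following consequence of Lemma~\ref{lem:formal}. Suppose that the class $\cC$ of that lemma is stable under $\sigma^*$, and that $F$ lies in the category it generates. Then
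\begin{equation}\label{eq:ch}
\ch(F,\varphi)\text{ is a linear combination of functions }\ch(C,\varphi')\text{ with }C\in\cC .
\end{equation}
Indeed, $F$ is a summand of a complex $C^\bullet$ over $\cC$. The extension of $\varphi$ by zero is represented by a chain map $\sigma^*C^\bullet\to C^\bullet$, and its supertrace can be computed term by term.

\begin{lem}\label{lem:gr}
For $F\in\cP(X_2)$, every function $\ch(F,\varphi)$ lies in $\C[A,B,g]$.
\end{lem}

\begin{proof}
Put $W=V/V_r$. Then $X_2$ is the vector bundle $\Hom(W,V)$ over the Grassmannian. Let $\cC$ consist of the sums of bundles $\bS_\lambda V\otimes\bS_\alpha W$, where $\bS$ denotes a Schur functor and $\lambda,\alpha$ are partitions with $\alpha_1\le r$. We check that $\cC$ has no higher extensions and generates $\cP(X_2)$, following \cite{Ka88,BLV16}.

The bundle $\bS_\alpha W^*\otimes\bS_\beta W\otimes\operatorname{Sym}(W\otimes V^*)$ is a sum of bundles $\bS_\mu W$ with all $\mu_i\ge-r$. These have no higher cohomology by Bott's theorem, so there are no higher extensions.

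Let $F_0$ be the bundle on the Grassmannian attached to a polynomial representation of the Levi subgroup. By Kapranov's resolution of the diagonal, $F_0$ is an iterated extension of shifts of the complexes $\RG(F_0\otimes\bS_\alpha W^*)\otimes\bS_{\alpha'}V_r$, where $\alpha_1\le r$ and $\alpha'$ is the transpose of $\alpha$. The first factor is polynomial in $V$, by the criterion in the proof of Lemma~\ref{lem:bott}. The second is resolved by the Schur complex of $V\to W$, whose terms $\bS_{\alpha'/\beta'}V\otimes\bS_\beta W$ lie in $\cC$. So $\cC$ generates $\cP(X_2)$.

By \eqref{eq:ch} we may now assume $F=\bS_\lambda V\otimes\bS_\alpha W$. If $r=0$, then $\varphi$ is a matrix of polynomials in $A$, and we are done. Let $r\ge1$ and $W_0=\C^{n-r}$. Then $X_2$ is the quotient by $GL(W_0)$ of the set of pairs $u:W_0\to V$, $v:V\to W_0$ with $v$ surjective, and $A=uv$. The non-surjective maps have codimension $r+1\ge2$, so $\varphi$ is given by polynomials in $u$ and $v$.

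Let $B_W$ be the map induced by $B$ on $W_0$. Then $\ch(F,\varphi)$ is a polynomial in the entries of $B$ whose coefficients are $GL(W_0)$-invariant polynomials in $u$, $v$ and $B_W$. By the first fundamental theorem of invariant theory \cite{Pro76}, these invariants are generated by the entries of $uB_W^jv=AB^j$ and by the traces $\tr B_W^j=\tr B^j-\tr(B|V_r)^j$. All of these lie in $\C[A,B,g]$.
\end{proof}

\subsection{The $S_p$-invariants}

\begin{prop}\label{prop:gen}
We have $R^{S_p}=\C[A,B,g,a_1,\dots,a_m]$ and $R^{S_p\times S_m}=\C[A,B,f,g]$.
\end{prop}

\begin{proof}
Put $\Delta=\prod_id_i\prod_{i<j}(d_i-d_j)$. By Lemma~\ref{lem:split}, the group $S_p$ acts on $\tZ''$ and $\tZ'$ over the locus $\Delta\ne0$, compatibly with the maps $R''\to R'\leftarrow R$. Let $\mathcal U$ be the open subscheme $\Delta\det B\ne0$ of the ordinary scheme underlying $\tZ''$. It is a subscheme of $\Fix(X)$, possibly non-reduced.

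\smallskip
\emph{Step 1. The restriction map from $R''[\Delta^{-1}]$ to the functions on $\mathcal U$ is injective.}
By Proposition~\ref{prop:CM}, all associated points of $\Spec R''$ are generic points of components of dimension $n^2+p$. By Lemma~\ref{lem:dim}, they lie in the locus $\Delta\det B\ne0$. Where $\Delta\neq0$, the pair is a direct sum of $p$ points of $\Q$ and a pair $(A_0,B_0)$ of size $m+r$ with $A_0$ nilpotent. By Lemma~\ref{lem:cyclic}, the pairs with $B_0$ not cyclic form a set of dimension less than $n^2+p$. A cyclic matrix preserves only finitely many flags. So $\tZ''\to\Spec R''$ is finite near each associated point. There $R''$ agrees with the ring of functions of the underlying ordinary scheme, and the claim follows.

\smallskip
\emph{Step 2. Averaging over $S_p$ is a direct image.}
Let $h\in R''$. By Propositions~\ref{prop:vanish} and~\ref{prop:trace}(2), we have $h=\ch(T,\varphi)$ on $\mathcal U$ for some $T\in\cT(X)$. We claim that on $\mathcal U$
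\begin{equation}\label{eq:transfer}
\sum_{w\in S_p}wh=\ch(\pi_*T,\pi_*\varphi).
\end{equation}
Let $(x,B)$ be a point of $\mathcal U$ with values in any ring. On $V_k/V_r$ the matrix $A$ has the distinct eigenvalues $\pm\sqrt{d_i}$, so $\pi$ is finite \'etale over $\pi(x)$. \'Etale locally, its fibre is the set of ordered partitions of these eigenvalues into pairs, and $\pi_*T$ is the direct sum of the corresponding fibres of $T$. The map $x'\mapsto\sigma Bx'$ acts on the partitions by changing the signs of all eigenvalues. Only its fixed points contribute to the trace. They are the $p!$ orderings of the pairs $\{\pm\sqrt{d_i}\}$, which form the $S_p$-orbit of $x$. This proves \eqref{eq:transfer}.

\smallskip
\emph{Step 3. The right side of \eqref{eq:transfer} equals $h_1+h_2$, where $h_1\in\C[A,B,g]$ and $h_2\in\ker(R''\to R')$.}
We have $\pi_*T\in\cP(X_1)$ by Lemma~\ref{lem:bott}. The subclasses $\cT(X_1)\cap\cJ(X_1)$ and $\tau^*\cT(X_2)$ of $\cT(X_1)$ together generate $\cP(X_1)$. This follows from Proposition~\ref{prop:tilt}, because $\bS_\lambda V_r\otimes\bS_\mu(V_k/V_r)$ is a subbundle of $\tau^*(\bS_\lambda V_r\otimes\bS_\mu W)$ with quotient in $\cJ(X_1)$. By \eqref{eq:ch} it suffices to treat $\ch(C,\varphi')$ for $C$ in one of the two subclasses.

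If $C\in\cT(X_1)\cap\cJ(X_1)$, then $\ch(C,\varphi')=\ch(\pi^*C,\pi^*\varphi')$ on $\mathcal U$. By Propositions~\ref{prop:trace}(3) and~\ref{prop:vanish}, this function comes from $\ker(R''\to R')$.

Let $C=\tau^*C_2$. The module $\tau_*\cO$ has a basis of monomials in the $a_j$. So $\varphi'$ is a sum of such monomials multiplied by morphisms $\sigma^*C_2\to C_2$. The $a_j$ vanish on $\mathcal U$, and Lemma~\ref{lem:gr} shows that $\ch(C,\varphi')\in\C[A,B,g]$.

\smallskip
\emph{Step 4. Conclusion.}
Let $y\in R^{S_p}$, and let $h\in R''$ have the same image as $y$ in $R'$. By Steps 1--3, we have $\sum_w wh=h_1+h_2$ in $R''[\Delta^{-1}]$. Hence $p!\,y=h_1$ in $R'[\Delta^{-1}]$. Since $R$ is Cohen--Macaulay, \eqref{eq:fibres} shows that it is flat over $\C[d,a]$. So $\Delta$ is not a zero divisor in $R'$, and the equality holds in $R'$. Averaging over $S_p$, we obtain
\[
R^{S_p}=\C[A,B,g]+(a_1,\dots,a_m)R^{S_p}.
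\]
The first assertion follows by induction on the degree. The second follows by averaging over $S_m$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Proposition~\ref{prop:gen}, the functions $(A,B,f,g)$ embed $\Spec R^{S_p\times S_m}$ as a closed subvariety of $\Z_n\times\C^m\times\C^r$. The map from $\tZ$ to this variety is proper and dominant, hence surjective. By Proposition~\ref{prop:flag}, the subvariety is therefore $\hZ_{p,m,r}$. Now apply Theorem~\ref{thm:normal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
If $p=0$, then \eqref{eq:b} gives $f=\chi(A|V)/t^r$ and $g=\chi(B|V)/t^m$. If $m,r\le1$, it shows that $f$ is $1$ or $t-\tr A$, and that $g$ is $1$ or $t-\tr B$. In either case the projection $\hZ_{p,m,r}\to\Z_{p,m,r}$ is an isomorphism. So (3) implies (1) and (2).

Suppose that (3) fails. The definition of $\hZ_{p,m,r}$ is symmetric under exchanging $(A,f,m)$ with $(B,g,r)$, so we may assume $p\ge1$ and $m\ge2$. Let $z$ be the direct sum of a general point of $\Z^\circ_{p-1,m-2,r}$ and the pair $(\operatorname{diag}(b,-b,c,-c),0)$, with $b,c$ general. By \eqref{eq:a}--\eqref{eq:c}, exactly two points of $\hZ_{p,m,r}$ lie over $z$. Both have $g=\chi(B|\ker A)$, and their polynomials $f$ are
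\[
(t^2-b^2)\prod_{j=1}^{m-2}(t-a_j)\qquad\text{and}\qquad(t^2-c^2)\prod_{j=1}^{m-2}(t-a_j).
\]
Thus $\Z_{p,m,r}$ has two analytic branches at $z$, and it is not normal.

At a point near $z$ which lies on both branches, \eqref{eq:a} shows that $A$ has at least $m+2$ distinct eigenvalues on $\coker B$. The polynomials $\chi(A|V)$ occurring on $\Z_{p,m,r}$ form a family of dimension $p+m$. By Lemma~\ref{lem:dim}, the two branches therefore meet in a set of dimension at most
\[
(p+m)+n^2-(m+2)=\dim\Z_{p,m,r}-2 .
\]
A Cohen--Macaulay local ring is connected in codimension one \cite{Ha62}. Applied to the analytic local ring at $z$, this shows that $\Z_{p,m,r}$ is not Cohen--Macaulay.
\end{proof}

\end{document}
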